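\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\height}{\mathrm{height}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\var}[1]{\mathrm{var}\left(#1\right)}
\newcommand{\taucov}{\tau_{\mathrm{cov}}}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Cover times of random recursive trees: a short proof]
{Cover times of random recursive trees and linear preferential attachment trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angel, Goldschmidt and Michaeli found the first-order asymptotics of the cover time for uniform random recursive trees, linear preferential attachment trees and random $d$-ary increasing trees.
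We give a short, self-contained proof of their result, in probability and in expectation.
It rests on an exact Gaussian recursion for the time that the walk spends at the root before covering a tree, and needs neither an isomorphism theorem nor Gaussian concentration.
\end{abstract}

\maketitle

The trees in this note are grown one vertex at a time, by a rule depending on a parameter $a$.
Throughout, either $a\ge0$ or $a=-1/d$ with $d\ge2$ an integer.
Give a vertex with $j$ children the \textbf{weight} $1+aj$.
Let $T_1$ be a lone root, and form $T_{n+1}$ by selecting a vertex of $T_n$ with probability proportional to its weight and giving it a new child.
The case $a=0$ is the \textbf{uniform random recursive tree}, the case $a>0$ is the \textbf{linear preferential attachment tree}, and the case $a=-1/d$ is the \textbf{random $d$-ary increasing tree}.

The \textbf{cover time} $\taucov(T)$ of a finite rooted tree $T$ is the number of steps that a simple random walk from the root takes to visit every vertex.
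We write $\tcov(T)$ for the expected number of steps needed to do this, maximised over all starting vertices.
Statements about $\taucov(T_n)$ refer to the joint law of the tree and the walk.

Aldous~\cite{Aldous} found the asymptotic cover time of balanced trees, and Peres~\cite{Peres} gave a shorter argument.
Ding, Lee and Peres~\cite{DLP} showed that the maximum of the Gaussian free field (GFF) determines the expected cover time of any graph up to a constant factor.
Ding~\cite{Ding} obtained the sharp constant and exponential concentration for trees, and Zhai~\cite{Zhai} extended this to all graphs.
Recently, Angel, Goldschmidt and Michaeli~\cite{AGM} settled the case of $T_n$.
Their proof combines Ding's concentration theorem, Biggins' theorem on the spread of general branching random walks~\cite{Biggins97}, the limit theorem for the height of $T_n$, and Borell's inequality.
Our aim is to prove their result without any of these four inputs.

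Let $W$ be the principal branch of the Lambert function, that is, the inverse of $w\mapsto we^w$ on $[-1,\infty)$.
The symbol $o_p(1)$ stands for a term tending to zero in probability.

\begin{thm}[{\cite[Theorem~1]{AGM}}]\label{thm:main}
  Let $a\ge0$, or let $a=-1/d$ with $d\ge2$ an integer.
  Put $w=W(a/(2\sqrt e))$ and $\gamma=\sqrt e\,e^{w}\sqrt{1+2w}$.
  As $n\to\infty$,
  \[
    \taucov(T_n)=(1+o_p(1))\frac{\gamma^2}{(1+a)^2}\,n(\log n)^2 .
  \]
  For $a=0$ the constant equals $e$.
\end{thm}

\begin{cor}[{\cite[Corollary~2]{AGM}}]\label{cor:mean}
  For the same values of $a$,
  \[
    \E{\tcov(T_n)}=(1+o(1))\frac{\gamma^2}{(1+a)^2}\,n(\log n)^2 .
  \]
\end{cor}

Here is the idea.
Run the walk in continuous time, and let $C(T)$ be the time it spends at the root before covering $T$.
Then $\taucov(T_n)\approx nC(T_n)$, by Chebyshev's inequality.
The main observation is that $C(T)$ and the maximum $M(T)$ of the GFF satisfy almost the same recursion over the subtrees $T^c$ rooted at the children $c$ of the root:
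\[
  \sqrt{C(T)}\overset{d}{=}\max_c\sqrt{\bigl(\sqrt{C(T^c)}+N_c\bigr)^2+(N_c')^2},
  \qquad
  M(T)\overset{d}{=}0\vee\max_c\bigl(M(T^c)+N_c\bigr),
\]
where the $N_c$ and $N_c'$ are independent standard normal variables.
Dropping the term $(N_c')^2$ shows that $\sqrt{C(T)}$ stochastically dominates $M(T)$.
This compares distributions rather than means, so it can be averaged over the tree, and no quenched estimate of $M(T_n)$ is needed.
It remains to bound $C(T_n)$ from above, which takes a union bound, and $M(T_n)$ from below, which takes one supercritical Galton--Watson process.

Several ingredients are borrowed.
Leaf-to-root recursions for the number of excursions needed to cover a tree go back to Aldous~\cite{Aldous}, and were developed by Bramson and Zeitouni~\cite{BZ} and by Feige and Zeitouni~\cite{FZ}.
Ours is a continuous-time version.
We have not seen its Gaussian form stated, although on a path it reduces to a case of the first Ray--Knight theorem.
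The domination itself is known: it follows from \cite[Theorem~2.3]{Ding}, which is proved by a root-to-leaf coupling starting from a Laplace transform identity similar to the one we use.
The plan of a union bound, an embedded branching process and Wald's identity is that of \cite{Aldous,Peres}.
The embedded process in Section~\ref{sec:lower} is the classical device from the theory of extremes of branching random walks \cite{Hammersley,Kingman,Biggins77}, and viewing the GFF on $T_n$ as such a walk comes from \cite{AGM}.

\section{Background}

For a vertex $v$ of a rooted tree, $|v|$ is its distance from the root $\rho$.
A \textbf{leaf} is a vertex with no children, and $T^v$ is the subtree formed by $v$ and its descendants, rooted at $v$.

\subsection{The constants}

Since $a\ge-1/2$, we have $we^w=a/(2\sqrt e)>-\frac12e^{-1/2}$, and so $w>-1/2$.
Set
\[
  \theta=\sqrt{1+2w}>0
  \qquad\text{and}\qquad
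  \mu=e^{\theta^2/2}=\sqrt e\,e^w>1 .
\]
The equation defining $w$ reads $a=2w\mu=(\theta^2-1)\mu$.
Hence
\begin{equation}\label{eq:constants}
  \gamma=\theta\mu
  \qquad\text{and}\qquad
  a+\mu=\theta^2\mu=\theta\gamma .
\end{equation}
The weights in $T_i$ are non-negative and add up to $r_i=(1+a)i-a$.
We shall use the scale
\[
  b_n=\sum_{i=1}^{n-1}\frac1{r_i}=\frac{\log n}{1+a}+O(1).
\]

\subsection{Continuous time construction of the tree}\label{sec:growth}

We recall the standard embedding \cite{Pittel,HJ}.
Start with the root at time $0$, and let every vertex, independently, produce children at a rate equal to its current weight.
The descendants of each vertex then evolve as a copy of the whole process.
Let $\beta_n$ be the time at which the population reaches $n$.
By lack of memory, the tree at time $\beta_n$ is distributed as $T_n$, and $\beta_n$ is a sum of independent exponential variables of rates $r_1,\dots,r_{n-1}$.
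It has mean $b_n$ and variance $\sum_{i<n}r_i^{-2}=O(1)$, so
\begin{equation}\label{eq:beta}
  \beta_n=(1+o_p(1))\,b_n .
\end{equation}
Being increasing, $\beta_n$ therefore tends to infinity almost surely.

The mean number $m(s)$ of children that a vertex has by age $s$ solves $m'=1+am$ with $m(0)=0$, so $m'(s)=e^{as}$.
Convolving this density $k$ times gives
\begin{equation}\label{eq:count}
  \E{\#\{v:\ |v|=k,\ v\text{ is born by time }s\}}
  =\int_0^s e^{ay}\frac{y^{k-1}}{(k-1)!}\,dy .
\end{equation}

\subsection{Gaussian free fields on trees}

Place independent standard normal variables on the edges of a rooted tree $T$, and let $\eta_v$ be their sum along the path from $\rho$ to $v$.
This is the \textbf{GFF} on $T$.
For finite $T$ put $M(T)=\max_v\eta_v$.
Splitting at the root, where $\eta_\rho=0$, we get
\begin{equation}\label{eq:M}
  M(T)=0\vee\max_c\bigl(M(T^c)+N_c\bigr),
\end{equation}
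where $c$ runs over the children of $\rho$, and $N_c$ is the variable on the edge $\rho c$.

\subsection{Continuous time construction of the walk}

Let $T$ be a finite rooted tree.
For each ordered pair $(u,v)$ of neighbours, take an independent Poisson process $\Pi_{uv}$ of rate $1/2$ on $(0,\infty)$.
Give each vertex a \textbf{clock}, which starts at $0$ and runs only while the walker is at that vertex.
The walker starts at $\rho$, and jumps from $u$ to $v$ whenever the clock at $u$ reaches a point of $\Pi_{uv}$.
This is the Markov chain with rate $1/2$ along each directed edge.
Its successive positions form a simple random walk, which we use to define $\taucov(T)$.

Let $C(T)$ be the reading of the root clock at the moment when $T$ is covered, so that $C(T)=0$ if $T$ is a single vertex.
Let $\sigma(t)$ be the number of jumps made before the root clock passes $t$.
Then
\begin{equation}\label{eq:switch}
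  \taucov(T)\le\sigma(t)\quad\Longleftrightarrow\quad C(T)\le t .
\end{equation}

\section{Proofs}

\subsection{A recursion for the cover time}

\begin{prop}\label{prop:recursion}
  For every finite rooted tree $T$ with at least two vertices,
  \[
    C(T)\overset{d}{=}\max_c\Bigl\{\bigl(\sqrt{C(T^c)}+N_c\bigr)^2+(N_c')^2\Bigr\}.
  \]
  Here $c$ runs over the children of the root, the $N_c$ and $N_c'$ are standard normal, and all the variables $C(T^c),N_c,N_c'$ are independent.
\end{prop}

\begin{proof}
  Let $\Gamma_c$ be the reading of the root clock at the moment when $T^c$ is covered, so that $C(T)=\max_c\Gamma_c$.
  Watched only while it is in $T^c$, the walk is the walk on $T^c$ built from the Poisson processes on the edges of $T^c$.
  Thus, when $T^c$ is covered, the clock at $c$ reads $C(T^c)$, and the number of jumps made from $c$ to $\rho$ is
  \[
    K_c=\#\bigl(\Pi_{c\rho}\cap[0,C(T^c)]\bigr).
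  \]
  The walker is then in $T^c$, so it has jumped $K_c+1$ times from $\rho$ to $c$, and the root clock has stood still since the last of these jumps.
  Hence $\Gamma_c$ is the $(K_c+1)$th point of $\Pi_{\rho c}$.
  Different children use disjoint sets of Poisson processes, so the $\Gamma_c$ are independent.

  Given $C(T^c)=x^2$ with $x\ge0$, the variable $K_c$ is Poisson with mean $x^2/2$, and $\Gamma_c$ is a sum of $K_c+1$ independent exponential variables of mean $2$.
  Its conditional Laplace transform at $\lambda\ge0$ is therefore
  \[
    \E{(1+2\lambda)^{-K_c-1}}=\frac1{1+2\lambda}\exp\Bigl(-\frac{\lambda x^2}{1+2\lambda}\Bigr).
  \]
  This is also the Laplace transform of $(x+N_c)^2+(N_c')^2$, because
  $\E{e^{-\lambda(x+N)^2}}=(1+2\lambda)^{-1/2}e^{-\lambda x^2/(1+2\lambda)}$ for a standard normal $N$.
\end{proof}

\begin{cor}\label{cor:sandwich}
  For every finite rooted tree $T$ with at least two vertices and every $x\ge0$,
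  \[
    \Prob{M(T)>x}\ \le\ \Prob{C(T)>x^2}\ \le\sum_{v\text{ a leaf of }T}e^{-x^2/(2|v|)} .
  \]
\end{cor}

\begin{proof}
  For the first inequality, we show by induction on the height that $\sqrt{C(T)}$ stochastically dominates $M(T)$.
  Both vanish for a single vertex.
  Otherwise, by Proposition~\ref{prop:recursion}, $\sqrt{C(T)}$ dominates $0\vee\max_c(\sqrt{C(T^c)}+N_c)$.
  By the induction hypothesis and independence, this dominates the right-hand side of \eqref{eq:M}.

  For the second, fix a leaf $v$.
  Excursions from $\rho$ into the branch containing $v$ begin at rate $1/2$ on the root clock.
  By gambler's ruin, each reaches $v$ with probability $1/|v|$, independently of the others.
  So $v$ is still unvisited when the root clock passes $x^2$ with probability $e^{-x^2/(2|v|)}$.
  Now sum over $v$, noting that $T$ is covered once all its leaves have been visited.
\end{proof}

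\subsection{The upper bound}

We use a weighted generating function of the depths, of a kind familiar from the study of profiles of random trees \cite{CDJ}.

\begin{lem}\label{lem:upper}
  For $n\ge2$ and $x\ge0$,
  \[
    \Prob{C(T_n)>x^2}\le e^{-\theta(x-\gamma b_n)} .
  \]
  Moreover, $\E{\height(T_n)}=O(\log n)$.
\end{lem}

\begin{proof}
  Let $Z_n$ be the sum, over $v\in T_n$, of $\mu^{|v|}$ times the weight of $v$.
  Giving $v$ a new child increases this sum by $(a+\mu)\mu^{|v|}=\theta\gamma\mu^{|v|}$, by \eqref{eq:constants}.
  So $\E{Z_{n+1}\mid T_n}=(1+\theta\gamma/r_n)Z_n$, and as $Z_1=1$ we obtain $\E{Z_n}\le e^{\theta\gamma b_n}$.
  Leaves have weight $1$ and no weight is negative, whence
  \begin{equation}\label{eq:leaves}
    \mathbb E\Bigl[\sum_{v\text{ a leaf of }T_n}\mu^{|v|}\Bigr]\le e^{\theta\gamma b_n}.
  \end{equation}
  Since $(x-\theta|v|)^2\ge0$, we have $e^{-x^2/(2|v|)}\le e^{-\theta x}\mu^{|v|}$.
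  The first claim now follows from Corollary~\ref{cor:sandwich} and \eqref{eq:leaves}.
  The sum in \eqref{eq:leaves} is at least $\mu^{\height(T_n)}$, so Jensen's inequality gives the second.
\end{proof}

\subsection{The lower bound}\label{sec:lower}

\begin{lem}\label{lem:lower}
  For every $\eps>0$, we have $\Prob{M(T_n)>(1-\eps)\gamma b_n}\to1$.
\end{lem}

\begin{proof}
  Grow the tree as in Section~\ref{sec:growth}, with independent standard normal variables on its edges.
  Let $R(s)$ be the largest value of $\eta_v$ among the vertices born by time $s$, so that $M(T_n)=R(\beta_n)$.
  By \eqref{eq:beta} and $\gamma=\theta\mu$, it is enough to show that, for each $\phi\in(0,\theta)$, the probability
  \[
    q=\Prob{\liminf_{s\to\infty}R(s)/s<\phi\mu}
  \]
  is zero.

  Given an integer $k$, call $v$ a \textbf{successor} of $u$ if it is a descendant of $u$ exactly $k$ generations below it, is born at most $k/\mu$ time units after $u$, and satisfies $\eta_v-\eta_u\ge\phi k$.
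  By \eqref{eq:count}, the mean number of successors of a vertex is
  \[
    \Prob{N\ge\phi\sqrt k}\int_0^{k/\mu}e^{ay}\frac{y^{k-1}}{(k-1)!}\,dy ,
  \]
  with $N$ standard normal.
  As $k\to\infty$, the first factor is $e^{-\phi^2k/2+o(k)}$.
  Restricting to $y\ge k/\mu-1$ and applying Stirling's formula, we see that the integral is at least
  \[
    \exp\bigl(k(a/\mu+1-\log\mu)+o(k)\bigr)=e^{\theta^2k/2+o(k)},
  \]
  because $a/\mu+1=\theta^2$ and $\log\mu=\theta^2/2$.
  Since $\phi<\theta$, we may fix $k$ so that the mean exceeds $1$.
  The root, its successors, their successors, and so on, then form a supercritical Galton--Watson process.
  With positive probability it survives, in which case $R(s)\ge\phi k\lfloor\mu s/k\rfloor$ for all $s$.
  Thus $q<1$.

  The root almost surely has a first and a second child, as the rates $1$ and $1+a$ are positive.
  Their subtrees are independent copies of the whole process, up to finite shifts in time and in $\eta$, which do not affect the lower limit defining $q$.
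  If that limit is below $\phi\mu$ for the whole tree, then it is below $\phi\mu$ for both subtrees.
  Hence $q\le q^2$, and so $q=0$.
\end{proof}

\subsection{From the root clock to the number of steps}

The next proof uses the well-known description of local times along a branch; compare \cite[Lemma~2.6]{Ding}.

\begin{lem}\label{lem:steps}
  For every rooted tree $T$ with $n\ge2$ vertices and every $t>0$,
  \[
    \E{\sigma(t)}=(n-1)t
    \qquad\text{and}\qquad
    \var{\sigma(t)}\le4(n-1)^2\,t\cdot\height(T).
  \]
\end{lem}

\begin{proof}
  Stop the walk when the root clock passes $t$.
  Let $L_v$ be the reading of the clock at $v$.
  For $v\ne\rho$ with parent $u$, let $J_v$ count the jumps along the edge $uv$ in either direction, so that $\sigma(t)=\sum_{v\ne\rho}J_v$.
  The walker is now at the root.
  Hence $J_v/2$ is the number of points of $\Pi_{uv}$ in $[0,L_u]$, and $L_v$ is the $(J_v/2)$th point of $\Pi_{vu}$, or $0$ if $J_v=0$.

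  Along a path $\rho,v_1,v_2,\dots$ away from the root, each term of the sequence
  \[
    t=L_\rho,\ J_{v_1},\ L_{v_1},\ J_{v_2},\ L_{v_2},\ \dots
  \]
  is thus obtained from the preceding term, $y$ say, using a fresh Poisson process.
  It is either twice a Poisson variable of mean $y/2$, or a sum of $y/2$ independent exponential variables of mean $2$.
  In both cases it has conditional mean $y$ and conditional variance $2y$.
  So the sequence is a martingale of mean $t$ whose variance grows by $2t$ at each step.
  Therefore $\E{J_v}=t$ and $\var{J_v}\le4t|v|$.
  Summing over $v$, with the triangle inequality in $L^2$ for the variance, gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Fix $\eps\in(0,1)$ and let $t_\pm=((1\pm\eps)\gamma b_n)^2$.
  Lemma~\ref{lem:upper} gives $\Prob{C(T_n)>t_+}\to0$.
  Corollary~\ref{cor:sandwich}, averaged over $T_n$, and Lemma~\ref{lem:lower} give $\Prob{C(T_n)>t_-}\to1$.
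  So, by \eqref{eq:switch}, with probability tending to $1$,
  \[
    \sigma(t_-)<\taucov(T_n)\le\sigma(t_+).
  \]
  By Lemmas~\ref{lem:steps} and~\ref{lem:upper},
  \[
    \E{\Bigl(\frac{\sigma(t_\pm)}{(n-1)t_\pm}-1\Bigr)^2}
    \le\frac{4\,\E{\height(T_n)}}{t_\pm}=O\Bigl(\frac1{\log n}\Bigr),
  \]
  and hence
  \[
    \sigma(t_\pm)=(1+o_p(1))(1\pm\eps)^2\frac{\gamma^2}{(1+a)^2}\,n(\log n)^2 .
  \]
  Letting $\eps\to0$ completes the proof.
\end{proof}

\subsection{Expected cover time}

We recall the commute-time identity \cite{Chandra}: on a tree with $n$ vertices, the expected number of steps to go from $u$ to $v$ and back is $2(n-1)$ times the distance between them.

\begin{proof}[Proof of Corollary~\ref{cor:mean}]
  The lower bound follows from Theorem~\ref{thm:main}, as $\E{\tcov(T_n)}\ge\E{\taucov(T_n)}$ and $\taucov(T_n)\ge0$.

  For the upper bound, first fix a tree $T$ with $n\ge2$ vertices.
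  The excursions from the root that begin at root clock readings in $(j-1,j]$ form independent and identically distributed blocks, for $j=1,2,\dots$.
  Each block has $n-1$ steps on average, by Lemma~\ref{lem:steps}, and $\lceil C(T)\rceil$ is a stopping time for the sequence of blocks.
  So \eqref{eq:switch} and Wald's identity give
  \[
    \E{\taucov(T)}\le\E{\sigma(\lceil C(T)\rceil)}\le(n-1)\bigl(\E{C(T)}+1\bigr).
  \]
  A walk started elsewhere reaches the root within $2(n-1)\cdot\height(T)$ steps on average.
  Averaging over the tree, we find
  \[
    \E{\tcov(T_n)}\le(n-1)\bigl(\E{C(T_n)}+1+2\,\E{\height(T_n)}\bigr).
  \]
  By Lemma~\ref{lem:upper}, $\sqrt{C(T_n)}$ is stochastically dominated by $\gamma b_n$ plus an exponential variable of rate $\theta$, so $\E{C(T_n)}\le(\gamma b_n)^2+O(\log n)$.
  With the height bound from the same lemma, this yields
  \[
    \E{\tcov(T_n)}\le\frac{\gamma^2}{(1+a)^2}\,n(\log n)^2+O(n\log n).\qedhere
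  \]
\end{proof}

\end{document}
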